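\documentclass[a4paper,reqno,11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{\epsilon}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\tV}{\widetilde{\mathbf V}}
\newcommand{\bW}{\mathbf W}
\newcommand{\bT}{\mathbf T}
\newcommand{\bG}{\mathbf G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
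\newcommand{\fm}{\mathfrak m}
\newcommand{\tg}{\widetilde\gamma}
\DeclareMathOperator{\Div}{div}

\title[Sharp mass conditions for normalized vector solutions]
{Sharp mass conditions for normalized vector solutions of nonlinear Schr\"odinger systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the solutions of
\[
-\Delta v_i+\lambda v_i+V_i(x)v_i=\sum_{j=1}^k\beta_{ij}v_iv_j^2\ \text{ in }\R^N,
\quad i=1,\dots,k,\qquad \sum_{i=1}^k\int_{\R^N}v_i^2\intd x=\mu,
\]
$N=1,2,3$, which concentrate at critical points of a weighted sum $\Gamma$ of the potentials. For $N=2$, Huang, Pistoia, Troestler and Wang obtained such solutions when the potentials have a common value and zero gradients at the concentration point. We remove this assumption and find the number $\Theta$ whose sign decides on which side of the critical mass the solutions exist. Besides $\Delta\Gamma$, it contains a quadratic form in the differences $V_i-V_j$, and so the expected rule (mass below the threshold at minima, above it at maxima) is false in general. We prove existence, non-existence and local uniqueness for any number of peaks. Singular coupling matrices are allowed and, for existence, so are degenerate critical points. We also solve the problem in which the mass of each component is prescribed.
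\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the system
\begin{equation}\label{sys}
-\Delta v_i+\lambda_iv_i+V_i(x)v_i=\sum_{j=1}^k\beta_{ij}v_iv_j^2\ \text{ in }\R^N,\quad i=1,\dots,k,
\end{equation}
in which the frequencies $\lambda_i$ are unknown and the masses are given. One may prescribe all of them,
\begin{equation}\label{each}
\int_{\R^N}v_i^2\intd x=\mu_i,\quad i=1,\dots,k,
\end{equation}
or only their sum, in which case there is a single frequency:
\begin{equation}\label{total}
\lambda_1=\dots=\lambda_k=\lambda,\qquad \int_{\R^N}(v_1^2+\dots+v_k^2)\intd x=\mu .
\end{equation}
Throughout, $N\in\{1,2,3\}$, the real matrix $\cB=(\beta_{ij})$ is symmetric, and the potentials $V_i$ are locally bounded and bounded from below. Solutions $\bv=(v_1,\dots,v_k)$ are taken in
\[
H:=\Bigl\{\bv\in H^1(\R^N)^k:\ \sum_i\int|V_i|v_i^2<\infty\Bigr\},
\]
and are called positive if all their components are. They give the standing waves $e^{\mathrm i\lambda_it}v_i(x)$ of the coupled Gross--Pitaevskii equations, whose flow conserves the masses. The cubic nonlinearity is $L^2$-subcritical for $N=1$, critical for $N=2$ and supercritical for $N=3$.

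\medskip

For one equation, we mention the variational work of Jeanjean \cite{J}, the blow-up analysis of planar ground states by Guo and Seiringer \cite{GS}, and the constructions of concentrating solutions by Pellacci, Pistoia, Vaira and Verzini \cite{PPVV} and by Luo, Peng, Wei and Yan \cite{LPWY}. Problem \eqref{sys}--\eqref{each} has mostly been studied by variational methods, see \cite{BJS,BS} for the autonomous case and \cite{NTV} for trapping potentials. Recently Guo, Li and Song \cite{GLS} constructed, for two competing components, solutions whose components concentrate at different points.

Our starting point is the paper of Huang, Pistoia, Troestler and Wang \cite{HPTW} on problem \eqref{sys}, \eqref{total}. From a non-degenerate synchronized solution of the limit system and a non-degenerate critical point $\xi_0$ of a weighted sum $\Gamma$ of the potentials, they obtain solutions concentrating at $\xi_0$ for large $\mu$ if $N=1$ and for small $\mu$ if $N=3$. If $N=2$ they also require $\Delta\Gamma(\xi_0)\neq0$ and
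\begin{equation}\label{extra}
V_1(\xi_0)=\dots=V_k(\xi_0),\qquad \nabla V_1(\xi_0)=\dots=\nabla V_k(\xi_0)=0.
\end{equation}
They then find solutions on one side of a threshold $\mu_0$; the side is identified by means of a constant $\alpha_2$ whose sign is computed numerically. They ask whether \eqref{extra} is only technical, whether solutions on the other side can be excluded at minima and maxima of $\Gamma$, and whether the sign of the constant can be proved \cite[Remarks 1.3, 1.5, 1.6]{HPTW}. Hu, Li, Long and Wang \cite{HLLW} later proved existence and local uniqueness of multi-peak solutions for $k=2$, assuming \eqref{extra} at every peak. Common critical points are also assumed in the earlier papers \cite{GLWZ,GY}. Degree counts away from the critical parameters can be found in \cite{GGYY}.

\medskip

We now describe our setting. Let $U$ be the positive radial solution of $-\Delta U+U=U^3$ in $H^1(\R^N)$, and put
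\[
\gamma:=\int_{\R^N}U^2\intd y,\qquad \tg:=\int_{\R^N}|y|^2U^2\intd y.
\]
We use the following classical facts \cite{K,W2}. The positive solution is unique up to translations, and $U$ and its derivatives are $\cO(e^{-|y|})$. The eigenvalues of $-\Delta\psi+\psi=\nu U^2\psi$ in $H^1(\R^N)$ form a divergent sequence $1=\nu_1<3=\nu_2<\nu_3<\cdots$. The first eigenspace is spanned by $U$ and the second one by $\partial_1U,\dots,\partial_NU$.

Let $\one=(1,\dots,1)$ and assume that
\[
\mathcal S:=\{s\in(0,\infty)^k:\ \cB s=\one\}
\]
is not empty. It is an open subset of an affine space of dimension $d:=\dim\ker\cB$; in particular it is a point if $\cB$ is invertible. For $s\in\mathcal S$ put $\sigma:=(\sqrt{s_1},\dots,\sqrt{s_k})$. Then $\bU_s:=\sigma U$ is a \emph{synchronized} solution of \eqref{sys} with $\lambda_i=1$ and $V_i=0$. Since $\one=\cB s$ is orthogonal to $\ker\cB$, its mass
\[
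\mu_0:=\gamma(s_1+\dots+s_k)
\]
does not depend on $s$. The symmetric matrix
\[
\mathcal M_s:=(\delta_{ij}+2\beta_{ij}\sigma_i\sigma_j)_{i,j}
\]
has orthonormal eigenvectors $e_1=\sigma/|\sigma|,e_2,\dots,e_k$, with eigenvalues $\Lambda_1=3,\Lambda_2,\dots,\Lambda_k$. We call $s$ \emph{non-resonant} if
\begin{equation}\label{nonres}
\Lambda_\ell\notin\{\nu_2,\nu_3,\dots\}\quad\text{for }\ell=2,\dots,k.
\end{equation}
This always holds if all $\beta_{ij}>0$ (Lemma \ref{lem:h}). The non-degeneracy assumed in \cite{HPTW} amounts to \eqref{nonres} together with $d=0$.

We regard the \emph{global potential} of \cite{HPTW} as a function on $\R^N\times\mathcal S$:
\[
\Gamma(x,s):=\gamma\sum_{i=1}^ks_iV_i(x).
\]
Its gradient is taken in both variables, and its Laplacian in $x$ only. For $\Lambda\notin\{\nu_1,\nu_3,\nu_4,\dots\}$ let $\psi_\Lambda\in H^1(\R^N)$ be the radial solution of
\[
-\Delta\psi+\psi-\Lambda U^2\psi=U,\qquad\text{and put}\qquad h(\Lambda):=\int_{\R^N}U\psi_\Lambda\intd y .
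\]
For $N=2$ the decisive quantity is
\begin{equation}\label{theta}
\theta(\xi,s):=\frac{\tg}{4\gamma}\,\Delta\Gamma(\xi,s)
-\sum_{\ell\ge2,\ \Lambda_\ell\neq1}h(\Lambda_\ell)\Bigl(\sum_{i=1}^k\sigma_iV_i(\xi)\,e_{\ell,i}\Bigr)^2 .
\end{equation}
As $e_\ell\perp\sigma$ for $\ell\ge2$, the last term depends only on the differences $V_i(\xi)-V_j(\xi)$.

We fix $m\ge1$ and $\bz^0=(z^0_1,\dots,z^0_m)$, where $z_a^0=(\xi^0_a,s^0_a)\in\R^N\times\mathcal S$. \emph{We always assume that the points $\xi_a^0$ are distinct, that the $s_a^0$ are non-resonant, and that the potentials are $C^1$ near the $\xi^0_a$.} When we say that the potentials are $C^2$, this too refers only to a neighbourhood of these points. A sequence of solutions $\bv_n$ of \eqref{sys} \emph{concentrates at} $\bz^0$ if
\begin{equation}\label{conc}
\bv_n(x)=\frac1{\e_n}\sum_{a=1}^m\bU_{s^0_a}\Bigl(\frac{x-\xi_{a,n}}{\e_n}\Bigr)+\frac1{\e_n}\phi_n\Bigl(\frac x{\e_n}\Bigr),
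\end{equation}
where $\e_n\to0^+$, $\xi_{a,n}\to\xi_a^0$ and $\|\phi_n\|_{H^1}\to0$. No rate is required. Our main result is the following.

\begin{theorem}\label{main}
If a sequence of solutions of \eqref{sys}, \eqref{total} concentrates at $\bz^0$, then every $z^0_a$ is a critical point of $\Gamma$. Conversely, assume that every $z_a^0$ is an isolated zero of $\nabla\Gamma$ with non-zero local degree.
\begin{enumerate}
\item If $N=1$ and $\mu$ is large, or if $N=3$ and $\mu>0$ is small, then \eqref{sys}, \eqref{total} has a positive solution $(\lambda_\mu,\bv_\mu)$. As $\mu\to\infty$, respectively $\mu\to0$, it concentrates at $\bz^0$ and
\[
\lambda_\mu\sim(m\mu_0/\mu)^{\frac2{N-2}}.
\]
\item Let $N=2$, let the potentials be $C^2$, and put $\Theta:=\sum_{a=1}^m\theta(z_a^0)$. Every sequence of solutions $(\lambda_n,\bv_n)$ with masses $\mu_n$ which concentrates at $\bz^0$ satisfies
\begin{equation}\label{law}
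\lambda_n^2\,(m\mu_0-\mu_n)\to\Theta .
\end{equation}
Suppose that $\Theta\ne0$. Then there is $\delta>0$ such that \eqref{sys}, \eqref{total} has a positive solution $(\lambda_\mu,\bv_\mu)$, concentrating at $\bz^0$ as $\mu\to m\mu_0$, for every
\[
\mu\in(m\mu_0-\delta,m\mu_0)\ \text{ if }\Theta>0,\qquad
\mu\in(m\mu_0,m\mu_0+\delta)\ \text{ if }\Theta<0 .
\]
No sequence of solutions with $(m\mu_0-\mu_n)\Theta\le0$ concentrates at $\bz^0$.
\item Let the potentials be $C^2$ and the critical points $z^0_a$ be non-degenerate, and let $\Theta\neq0$ if $N=2$. Then every sequence of solutions with masses $\mu_n$ which concentrates at $\bz^0$ coincides with $(\lambda_{\mu_n},\bv_{\mu_n})$ for large $n$.
\end{enumerate}
\end{theorem}

When $\Theta=0$, existence can fail only for exceptional potentials, whereas non-existence and uniqueness do fail.

\begin{theorem}\label{zero}
Let $N=2$, let the potentials be $C^2$, and let the $z_a^0$ be non-degenerate critical points of $\Gamma$. Whatever the value of $\Theta$, the solutions with a single frequency which concentrate at $\bz^0$ form, for large $\lambda$, one $C^1$ curve $\lambda\mapsto\bv_\lambda$. Let $\mu(\lambda)$ be the mass of $\bv_\lambda$.
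\begin{enumerate}
\item Unless $\mu(\lambda)=m\mu_0$ for all large $\lambda$, problem \eqref{sys}, \eqref{total} has a positive solution for every $\mu$ in a one-sided neighbourhood of $m\mu_0$, which concentrates at $\bz^0$ as $\mu\to m\mu_0$. If $\Psi_1,\dots,\Psi_k\in L^\infty(\R^2)$ are non-negative, not all zero, and vanish near the $\xi_a^0$, then the exceptional case occurs for the potentials $V_i+t\Psi_i$ for at most one $t\in\R$.
\item Let $m=1$, $k=2$ and $\beta_{12}>\beta_{11},\beta_{22}>0$. There are $V_1,V_2\in C_c^\infty(\R^2)$ such that $\xi_1^0=0$ is a non-degenerate local minimum of $\Gamma$, $\Theta=0$, and $\mu(\lambda)-\mu_0$ changes sign infinitely often as $\lambda\to\infty$. Thus concentrating solutions exist on both sides of $\mu_0$, and infinitely many have mass exactly $\mu_0$.
\end{enumerate}
\end{theorem}

For problem \eqref{sys}--\eqref{each} we write $(\mu_1,\dots,\mu_k)=\mu\,\omega$, where $\omega\cdot\one=1$.

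\begin{theorem}\label{all}
Let $m=1$ and $d=0$, so that $\mathcal S=\{s\}$. Let the potentials be $C^2$ and let $\xi_0:=\xi^0_1$ be a non-degenerate critical point of $\Gamma$. Assume that $h(\Lambda_\ell)\neq0$ for $\ell\ge2$, which always holds if $N\le2$ and all $\beta_{ij}>0$. Then for all $\omega$ near $\omega_0:=\gamma s/\mu_0$, problem \eqref{sys}--\eqref{each} has a positive solution in each of the following cases:
\begin{enumerate}
\item $N=1$ and $\mu>1/\delta$, or $N=3$ and $0<\mu<\delta$;
\item $N=2$, $\Delta\Gamma(\xi_0)\neq0$ and $0<(\mu_*(\omega)-\mu)/\Delta\Gamma(\xi_0)<\delta$.
\end{enumerate}
Here $\delta>0$ is a constant and $\mu_*$ is a smooth function, determined by $\cB$, with $\mu_*(\omega_0)=\mu_0$. These solutions concentrate at $(\xi_0,s)$ as $\omega\to\omega_0$ and $\mu$ tends to $\infty$, $0$, $\mu_0$ respectively. Conversely (with $\Delta\Gamma(\xi_0)\ne0$ if $N=2$), all but finitely many terms of any sequence of solutions of \eqref{sys} concentrating at $(\xi_0,s)$ are among them.
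\end{theorem}

Some remarks are in order.

\begin{remark}
Under \eqref{extra} we have $\theta=\tg\Delta\Gamma/(4\gamma)$. Hence Theorem \ref{main} contains \cite[Theorem 1.1]{HPTW}, where the exponent $3/(N-2)$ is a misprint (compare \cite[Theorem 3.1]{HPTW}). It also extends the existence and uniqueness results of \cite{HLLW}. The case $d>0$ is excluded in both papers. It includes the Manakov system $\beta_{ij}\equiv1$, where the potentials select the profile as well as the point (Example \ref{ex:man}). Note that $\Gamma$ is affine in $s$, so it can have isolated critical points only if $d\le N$.
\end{remark}

\begin{remark}
Formula \eqref{theta} answers the question in \cite[Remark 1.3]{HPTW}. The condition on the gradients in \eqref{extra} is superfluous, but the condition on the values hides a term of the same order as $\Delta\Gamma$. The non-existence statement proposed in \cite[Remark 1.5]{HPTW} is true, for concentrating solutions, when the values $V_i(\xi_0)$ coincide. It is false in general: in Example \ref{ex:two} the mass tends to $\mu_0$ from above at a non-degenerate minimum of $\Gamma$, and from below at a non-degenerate maximum. Theorem \ref{all} shows that $\Delta\Gamma$ alone decides once the ratios of the masses are prescribed. For strongly attractive couplings the form \eqref{conc} need not be assumed, see Proposition \ref{prop:blow}.
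\end{remark}

\begin{remark}
No numerical information is used. The constant $\alpha_N$ of \cite[Remark 1.6]{HPTW} is computed in Proposition \ref{prop:alpha}, and it is positive in every dimension. One point remains open: we do not know whether the exceptional case in Theorem \ref{zero}(1) ever occurs.
\end{remark}

\begin{remark}
We use a Lyapunov--Schmidt reduction, as in \cite{ABC}, and then select the mass along the resulting family, as in \cite{PPVV,HPTW}. The use of the degree at degenerate critical points is familiar from \cite{Li}. Unlike \cite{HPTW,HLLW}, we do not refine the ansatz. We treat the whole rescaled potential as a parameter in $L^\infty$ and expand the mass with respect to it. The expansion holds in $C^1$, and this gives uniqueness.
\end{remark}

Section \ref{sec:red} reduces the system to finitely many equations. Section \ref{sec:mass} computes the mass and proves Theorems \ref{main} and \ref{zero}. Theorem \ref{all} is proved in Section \ref{sec:each}, and $\alpha_N$ is computed in Section \ref{sec:alpha}. Appendix \ref{app} collects the facts on the limit system and the examples.

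\medskip

\emph{Notation.} For $a,b\in\R^k$, the product $ab$ and the quotient $a/b$ are taken componentwise, and $a\cdot b$ is the scalar product. We set $\bV=(V_1,\dots,V_k)$ and $f(\bu)=(\sum_j\beta_{ij}u_iu_j^2)_i$, the gradient of $\frac14\sum\beta_{ij}u_i^2u_j^2$. Integrals are over $\R^N$, and $A\sim B$ means $A/B\to1$. If $N=1$, radial means even.

\section{Reduction of a singularly perturbed system}\label{sec:red}

Writing $\lambda_i=(1+q_i)/\e^2$ and $\bu=\e\bv$, we turn \eqref{sys} into
\begin{equation}\label{sp}
-\e^2\Delta\bu+(\one+q+\e^2\bV)\bu=f(\bu)\quad\text{in }\R^N.
\end{equation}
A single frequency corresponds to $q=0$. The parameter $q\in\R^k$ is needed only for Theorem \ref{all}, and \emph{we agree that $q=0$ whenever $d>0$}.

Suppose that \eqref{conc} holds. Rescale the $i$-th equation around $\xi_{1,n}$ and test it with a fixed non-negative, non-zero function in $C_c^\infty$. In the limit we get $\e_n^2\lambda_{i,n}\to1$. Moreover, \eqref{conc} remains true if $\e_n$ is replaced by any $\e_n'\sim\e_n$. In particular, for problem \eqref{sys}, \eqref{total} we can always take $\e_n=\lambda_n^{-1/2}$.

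The aim of this section is the following result.

\begin{theorem}\label{red}
There are $\e_0>0$, a neighbourhood $\Omega$ of $(0,\bz^0)$ in the variables $(q,\bz)$, a $C^1$ map $\bu:(0,\e_0]\times\Omega\to H$ and a continuous map $\bG:[0,\e_0]\times\Omega\to\R^{m(N+d)}$ with these properties.
\begin{itemize}
\item[(a)] For $\e>0$, $\bu(\e,q,\bz)$ solves \eqref{sp} if and only if $\bG(\e,q,\bz)=0$. In that case it is positive.
\item[(b)] Let $\bu_n$ solve \eqref{sp} with $(\e_n,q_n)\to(0,0)$. Then $\bu_n/\e_n$ concentrates at $\bz^0$ if and only if $\bu_n=\bu(\e_n,q_n,\bz_n)$ for large $n$, with $\bz_n\to\bz^0$.
\item[(c)] $\bG(0,0,\bz)=(\nabla\Gamma(z_1),\dots,\nabla\Gamma(z_m))$. If the potentials are $C^2$, then $\bG$ is $C^1$ up to $\e=0$ and $\partial_\e\bG(0,q,\bz)=0$.
\end{itemize}
\end{theorem}

We shrink $\e_0$ and $\Omega$ whenever necessary.

\subsection{Preliminaries}

For $0<\eta<1$ let $X_\eta$ and $Y_\eta$ be the spaces of functions $\phi$ such that $e^{\eta\langle y\rangle}\phi$ belongs to $H^2(\R^N)^k$ and to $L^2(\R^N)^k$ respectively, where $\langle y\rangle=(1+|y|^2)^{1/2}$. We omit the index when $\eta=1/2$. The operator $-\Delta+1:X_\eta\to Y_\eta$ is an isomorphism: after conjugation by the weight, its quadratic form is at least $\int|\nabla\phi|^2+(1-\eta^2)|\phi|^2$. Since $X_\eta\subset L^\infty$, the map $f:X_\eta\to Y_\eta$ is smooth.

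Let $s$ be close to one of the $s_a^0$, hence non-resonant. The operator
\[
\cL:=-\Delta+1-f'(\bU_s)=-\Delta+1-U^2\mathcal M_s:X_\eta\to Y_\eta
\]
is Fredholm of index zero. Let $b_1,\dots,b_d$ be an orthonormal basis of $\ker\cB$. The vectors $b_l/\sigma$ form a basis of $\ker(\mathcal M_s-I)$. Projecting on each $e_\ell$ and using \eqref{nonres}, we see that the kernel of $\cL$, in $X_\eta$ or in $H^1$, has the basis
\[
\Phi_j:=\sigma\,\partial_jU\quad(1\le j\le N),\qquad
\Phi_{N+l}:=\frac{b_l}\sigma\,U=2\,\partial_s\bU_s[b_l]\quad(1\le l\le d).
\]
Fix a radial $\zeta\in C_c^\infty(B_1)$ with $\zeta\ge0$, $\zeta\not\equiv0$, and put $Z_j=Z_{j,s}:=\zeta\Phi_j$. The Gram matrix $(\int Z_i\cdot\Phi_j)_{i,j}$ is positive definite. By oddness for $j\le N$, and because $b_l\cdot\one=0$ for $j>N$,
\begin{equation}\label{orth}
\int Z_j\cdot\sigma g=0\quad\text{for all $j$ and every radial scalar function }g.
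\end{equation}
Consider the linear problem
\begin{equation}\label{lin}
\cL\phi=\mathbf g+\sum_jc_jZ_j,\qquad\int\phi\cdot Z_j=0\quad(1\le j\le N+d).
\end{equation}
If $\mathbf g=0$ and $\phi\in H^1$, testing with the $\Phi_j$ gives $c=0$, and then $\phi=0$. By the Fredholm alternative, \eqref{lin} has a unique solution for each $\mathbf g\in Y_\eta$. It defines a bounded operator $R:Y_\eta\to X_\eta$, $R\mathbf g=\phi$.

\begin{lemma}\label{one}
For $(s,Q)$ near $(s_a^0,0)$ in $\mathcal S\times L^\infty(\R^N)^k$, the problem
\begin{equation}\label{loc}
-\Delta\bw+\bw+Q\bw-f(\bw)=\sum_jc_jZ_{j},\qquad\int\bw\cdot Z_{j}=0\quad(1\le j\le N+d)
\end{equation}
has a unique solution $(\bw[s,Q],c[s,Q])$ near $(\bU_{s_a^0},0)$ in $X\times\R^{N+d}$. It is a smooth function of $(s,Q)$, with bounded derivatives up to order four, and it equals $(\bU_s,0)$ for $Q=0$. If $d=0$ and $Q$ is radial, then $\bw$ is radial and $c=0$.
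\end{lemma}

\begin{proof}
By \eqref{orth}, $(\bU_s,0)$ solves \eqref{loc} for $Q=0$. The linearization there is \eqref{lin}, so the implicit function theorem applies. If $d=0$, $Q$ is radial and $O$ is an orthogonal matrix, then $(\bw(O\,\cdot),O^{T}c)$ is also a solution. The last claim follows by uniqueness.
\end{proof}

Choose $r>0$ so small that the balls $B_{4r}(\xi_a^0)$ are disjoint and $\bV$ is $C^1$ in them. Let $\tV\in C^1_c(\R^N)^k$ agree with $\bV$ on the balls $B_{3r}(\xi^0_a)$. If the potentials are $C^2$, we take $\tV\in C_c^2$. For $z=(\xi,s)$ near $z_a^0$ we apply Lemma \ref{one} with
\begin{equation}\label{Q}
Q(y)=q+\e^2\tV(\xi+\e y).
\end{equation}
Since $\tV$ has compact support, $\e y\cdot\nabla\tV(\xi+\e y)$ is uniformly bounded. Hence
\begin{equation}\label{Qest}
\|Q-q\|_\infty+\|\partial_\xi Q\|_\infty=\cO(\e^2),\qquad\|\partial_\e Q\|_\infty=\cO(\e).
\end{equation}
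Thus $Q\in L^\infty$, $\bw\in X$ and $c$ are $C^1$ functions of $(\e,q,z)$ up to $\e=0$, where their $\e$-derivatives vanish. For $z=z_a=(\xi_a,s_a)$ we denote them by $Q_a$, $\bw_a$, $\bar c_a$.

\subsection{Solving the projected problem}

Take $\chi_a\in C_c^\infty(B_{3r}(\xi_a^0))$ equal to $1$ on $B_{2r}(\xi_a^0)$. For $|\xi_a-\xi_a^0|<r$ and $0<\e<r$ set
\[
\bW(x):=\sum_a\chi_a(x)\,\bw_a\Bigl(\frac{x-\xi_a}\e\Bigr),\qquad
Z_{a,j}(x):=Z_{j,s_a}\Bigl(\frac{x-\xi_a}\e\Bigr).
\]
For small $\e$ we have $\e^2V_i\ge-1/2$. We then give $H$ the Hilbert norm
\[
\|\bu\|_\e^2:=\e^{-N}\int\e^2|\nabla\bu|^2+(\one+\e^2\bV)\bu\cdot\bu\ \ge\ \tfrac12\|\bu(\e\,\cdot)\|_{H^1}^2,
\]
and $H^*$ the dual norm for the pairing $\e^{-N}\int$. The projected problem is
\begin{equation}\label{proj}
-\e^2\Delta\bu+(\one+q+\e^2\bV)\bu-f(\bu)=\sum_{a,j}c_{a,j}Z_{a,j},\qquad
\e^{-N}\!\int\bu\cdot Z_{a,j}=0\ \text{ for all }a,j.
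\end{equation}
We call a function of $(\e,q,\bz)$ \emph{negligible} if it is $C^1$ for $\e>0$ and, together with its first derivatives, is $\cO(e^{-\delta/\e})$ for some $\delta>0$.

\begin{proposition}\label{glue}
There is $\rho>0$ such that, for $0<\e\le\e_0$ and $(q,\bz)\in\Omega$, problem \eqref{proj} has exactly one solution $(\bu,c)$ with $\|\bu-\bW\|_\e\le\rho$. The differences $\bu-\bW$ and $c_a-\bar c_a$ are negligible, and so are
\begin{equation}\label{massneg}
\e^{-N}\int u_i^2-\sum_a\int w_{a,i}^2,\qquad i=1,\dots,k.
\end{equation}
\end{proposition}

\begin{proof}
Put $\phi=\bu-\bW$ and $c'=c-\bar c$. Then \eqref{proj} reads
\begin{equation}\label{fix}
\mathcal A(\phi,c')=(\mathcal N(\phi)-\mathcal E,\,0).
\end{equation}
Here $\mathcal N(\phi)=f(\bW+\phi)-f(\bW)-f'(\bW)\phi$,
\[
\mathcal A(\phi,c')=\Bigl(-\e^2\Delta\phi+(\one+q+\e^2\bV)\phi-f'(\bW)\phi-\sum c'_{a,j}Z_{a,j},\ \Bigl(\e^{-N}\!\int\phi\cdot Z_{a,j}\Bigr)_{a,j}\Bigr),
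\]
and, with $\bw_a$ and $\nabla\bw_a$ evaluated at $y=(x-\xi_a)/\e$,
\[
\mathcal E=\sum_a\bigl((\chi_a-\chi_a^3)f(\bw_a)-2\e\nabla\chi_a\cdot\nabla\bw_a-\e^2\Delta\chi_a\,\bw_a\bigr).
\]

(i) \emph{The operator $\mathcal A:H\times\R^{m(N+d)}\to H^*\times\R^{m(N+d)}$ has a uniformly bounded inverse.} It is Fredholm of index zero, because $\bW$ is bounded and has compact support. So it suffices to bound it from below. If this failed for every $\e_0$ and $\Omega$, there would be parameters $(\e_n,q_n,\bz_n)\to(0,0,\bz^0)$ and pairs with $\|\phi_n\|_{\e_n}+|c_n'|=1$ and $\mathcal A(\phi_n,c_n')\to0$. Along a subsequence, $c'_n\to c'$ and $\phi_n(\xi_{a,n}+\e_n\cdot)\rightharpoonup\phi^a$ in $H^1$. The pair $(\phi^a,c'_a)$ solves \eqref{lin} with $\mathbf g=0$, so it vanishes. Since $\bw_a\to\bU_{s_a^0}$ uniformly, local compactness gives $\e_n^{-N}\int|\bW|^2|\phi_n|^2\to0$. Testing the first component of $\mathcal A(\phi_n,c'_n)$ with $\phi_n$ now gives $\|\phi_n\|_{\e_n}\to0$, a contradiction.

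(ii) \emph{The error $\mathcal E$ is negligible in $L^2$.} Indeed, $\bw_a$ is $C^1$ in the parameters with values in the exponentially weighted space $X$. Both $\mathcal E$ and its derivatives in the parameters involve at most two $y$-derivatives of $\bw_a$, only in the region $r/\e\le|y|\le4r/\e$, and with coefficients bounded by a power of $1/\e$.

(iii) By the Sobolev inequality, on the unit ball we have, uniformly in the parameters,
\[
\|\mathcal N(\phi_1)-\mathcal N(\phi_2)\|_{H^*}\le C(\|\phi_1\|_\e+\|\phi_2\|_\e)\|\phi_1-\phi_2\|_\e .
\]
For a small fixed $\rho$, the contraction principle gives a unique solution of \eqref{fix} with $\|\phi\|_\e\le\rho$, and $\|\phi\|_\e+|c'|\le C\|\mathcal E\|_{H^*}$.

(iv) The linearization of \eqref{fix} at this solution is a small perturbation of $\mathcal A$, so the solution is $C^1$ in the parameters. Let $\partial$ be the derivative in one of them. The norms of $\partial\bW$ and $\partial\mathcal A$ are $\cO(1/\e)$. Differentiating \eqref{fix} therefore gives
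\[
\|\partial\phi\|_\e+|\partial c'|\le C\|\partial\mathcal E\|_{H^*}+C\e^{-1}(\|\phi\|_\e+|c'|).
\]
Thus $(\phi,c')$ is negligible. The claim on \eqref{massneg} follows, since $\e^{-N}\int W_i^2=\sum_a\int\chi_a(\xi_a+\e y)^2w_{a,i}^2\intd y$.
\end{proof}

\subsection{The reduced equations}

\begin{proof}[Proof of Theorem \ref{red}]
Let $\bu(\e,q,\bz)$ be given by Proposition \ref{glue}. It solves \eqref{sp} exactly when $c=0$.

\emph{Definition of $\bG$ and proof of (c).} Consider one peak and drop the index $a$. Test \eqref{loc} with $\partial_j\bw$, $j\le N$. Since $f$ is a gradient, only the term containing $\tV$ remains on the left, and
\begin{equation}\label{G1}
-2\e^{-3}\sum_i\bar c_i\int Z_i\cdot\partial_j\bw=\int(\partial_j\tV)(\xi+\e y)\,\bw\cdot\bw\intd y=:G_j .
\end{equation}
If $d>0$, so that $q=0$, we also test with $\Phi_{N+l}\in\ker\cL$ and obtain
\begin{equation}\label{G2}
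\e^{-2}\sum_i\bar c_i\int Z_i\cdot\Phi_{N+l}=\int b_l\cdot\tV(\xi+\e y)\,U^2\intd y+\e^{-2}r_l[s,Q]=:G_{N+l},
\end{equation}
where
\[
r_l[s,Q]=\int\bigl(Q(\bw-\bU_s)-f(\bw)+f(\bU_s)+f'(\bU_s)(\bw-\bU_s)\bigr)\cdot\Phi_{N+l}.
\]
The function $r_l$ is smooth, and $r_l$ and $D_Qr_l$ vanish at $Q=0$. By \eqref{Qest}, $\e^{-2}r_l$ is $\cO(\e^2)$ and its first derivatives are $\cO(\e)$. Hence $G=(G_1,\dots,G_{N+d})$ is continuous up to $\e=0$, and $G(0,0,z)=\nabla\Gamma(z)$. If $\tV\in C_c^2$, then $G$ is $C^1$ by dominated convergence. At $\e=0$ the function $\bw$ is radial and $\partial_\e\bw=0$, so $\partial_\e G=0$ there by oddness.

Write \eqref{G1}--\eqref{G2} as $A_a\bar c_a=G(\e,q,z_a)$. Up to the factors in front of its rows, $A_a$ is close to the Gram matrix, so it is invertible. Its entries and their first derivatives are $\cO(\e^{-4})$. Set $\bG:=(A_ac_a)_a$. It vanishes exactly when $c=0$, and it differs from $(G(\e,q,z_a))_a$ by a negligible function. This proves (c) and the first part of (a).

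\emph{Positivity.} We have $\hat\bu:=\bu(\e\,\cdot)=\sum_a\bU_{s_a^0}(\cdot-\xi_a/\e)+\hat\phi$, where $\hat\phi\to0$ in $H^1$ as $(\e,q,\bz)\to(0,0,\bz^0)$. This gives the ``if'' part of (b). All components of the sum are positive and comparable, so $|\hat\bu|\le C|\hat\phi|$ on $\{\hat u_i<0\}$. If $\bu$ solves \eqref{sp}, testing with the negative part gives
\[
\|\hat u_i^-\|_{H^1}^2\le C\|\hat\phi\|_{L^4}^2\|\hat u_i^-\|_{L^4}^2 .
\]
Hence $u_i\ge0$, and $u_i>0$ by the strong maximum principle.

\emph{The ``only if'' part of (b).} Assume \eqref{conc} and fix $a$. The functions $\bu_n(\xi_{a,n}+\e_n\cdot)$ tend to $\bU_{s_a^0}$ in $L^2_{\rm loc}$. So the maps
\begin{equation}\label{Pn}
P_n(\tau,s):=\Bigl(\int\bu_n(\xi_{a,n}+\e_ny)\cdot Z_{j,s}(y-\tau)\intd y\Bigr)_{j}
\end{equation}
converge uniformly near $(0,s_a^0)$ to $P(\tau,s):=(\int\bU_{s_a^0}\cdot Z_{j,s}(\cdot-\tau))_j$. By \eqref{orth}, $\int\bU_s(\cdot-\tau)\cdot Z_{j,s}(\cdot-\tau)=0$ for all $(\tau,s)$. This identity and its derivatives show that $P(0,s_a^0)=0$, and that the Jacobian matrix there is the Gram matrix with its columns multiplied by non-zero numbers. By the Brouwer degree, $P_n$ has a zero $(\tau_n,s_n)\to(0,s^0_a)$.

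Put $z_{a,n}:=(\xi_{a,n}+\e_n\tau_n,s_n)$. With these parameters $(\bu_n,0)$ solves \eqref{proj}, and $\varphi_n:=\bu_n-\bW$ satisfies $\varphi_n(\e_n\cdot)\to0$ in $H^1$. Using \eqref{sp} and the boundedness of $\bV$ on the support of $\bW$, we get
\[
\|\varphi_n\|_{\e_n}^2=\e_n^{-N}\int(f(\bu_n)-q_n\bu_n)\cdot\varphi_n-\langle\bW,\varphi_n\rangle_{\e_n}\to0.
\]
The uniqueness in Proposition \ref{glue} yields $\bu_n=\bu(\e_n,q_n,\bz_n)$.
\end{proof}

\section{The mass of the solutions}\label{sec:mass}

In this section $q=0$, so $\lambda=\e^{-2}$, and we omit $q$. The mass of $\bv=\bu(\e,\bz)/\e$ is $\e^{N-2}M(\e,\bz)$, where $M:=\e^{-N}\int|\bu|^2$. By Proposition \ref{glue}, up to a negligible function,
\begin{equation}\label{M}
M(\e,\bz)=\sum_a\fm[s_a,Q_a],\qquad\text{where }\fm[s,Q]:=\int|\bw[s,Q]|^2 .
\end{equation}
In particular $M$ is $C^1$ up to $\e=0$, and $M(0,\bz)=m\mu_0$.

The first assertion of Theorem \ref{main} follows from Theorem \ref{red} by letting $n\to\infty$ in $\bG(\e_n,\bz_n)=0$. From now on the $z_a^0$ are isolated zeros of $\nabla\Gamma$ with non-zero degree.

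Let $B$ be a product of small balls centred at the $z_a^0$. Then $\bz^0$ is the only zero of $\bG(0,\cdot)$ in $\overline B$, and $\deg(\bG(0,\cdot),B,0)\neq0$. For small $\e_0$, $\bG$ has no zero on $[0,\e_0]\times\partial B$. Under these conditions the continuation principle of Leray and Schauder \cite{LS} gives a compact connected set $\mathcal C\subset[0,\e_0]\times B$ of zeros of $\bG$ which meets both $\{\e=0\}$ and $\{\e=\e_0\}$. On $\mathcal C$ we have $\bz\to\bz^0$ as $\e\to0$.

If the potentials are $C^2$ and the $z^0_a$ are non-degenerate, we extend $\bG$ evenly in $\e$ and apply the implicit function theorem. By Theorem \ref{red}(c), all zeros of $\bG$ near $(0,\bz^0)$ then lie on one $C^1$ curve
\begin{equation}\label{curve}
\bz=\bz(\e),\qquad\bz(0)=\bz^0,\qquad\bz'(0)=0 .
\end{equation}

\subsection{The non-critical dimensions}

\begin{proof}[Proof of Theorem \ref{main} for $N\neq2$]
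The mass constraint is $\e M^{1/(N-2)}=\mu^{1/(N-2)}$. The left side is continuous on $\mathcal C$ and comparable to $\e$. Since $\mathcal C$ is connected, it takes every small positive value. As $\mu^{1/(N-2)}\to0$ we have $\e\to0$ and $M\to m\mu_0$. This proves (1).

Along the curve \eqref{curve} the left side is a $C^1$ function of $\e$ with positive derivative at $0$. So the mass determines $\e$, and (3) follows from Theorem \ref{red}(b).
\end{proof}

\subsection{The critical dimension}

Let $N=2$. We write $\bU=\bU_s$, $\cD:=1+y\cdot\nabla$ and $\bT:=\cD\bU$. The operator $\cD$ is skew-symmetric in $L^2(\R^2)$. The function $\bU^t:=t\bU(t\,\cdot)$ solves $-\Delta\bU^t+t^2\bU^t=f(\bU^t)$, and differentiation at $t=1$ gives the classical identity $\cL\bT=-2\bU$. Testing \eqref{lin} with $\bT$ and using \eqref{orth}, we obtain
\begin{equation}\label{dual}
2\int\bU\cdot R\mathbf g=-\int\bT\cdot\mathbf g\qquad\text{for all }\mathbf g\in Y.
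\end{equation}
Consider the Taylor expansion with respect to $Q$,
\begin{equation}\label{taylor}
\fm[s,Q]=\mu_0+\fm_1[Q]+\fm_2[Q,Q]+\mathfrak r[s,Q].
\end{equation}
Here $\fm_1$ is linear, $\fm_2$ is bilinear and symmetric, and both depend smoothly on $s$. By Lemma \ref{one}, $\|D_Q\mathfrak r\|=\cO(\|Q\|_\infty^2)$ and $|D_s\mathfrak r|=\cO(\|Q\|_\infty^3)$.

\begin{lemma}\label{second}
With $\bw^{(1)}:=-R(Q\bU)$ we have
\begin{align}
\fm_1[Q]&=\int Q\bU\cdot\bT=\frac12\int(s\cdot Q)\Div(yU^2),\label{m1}\\
\fm_2[Q,Q]&=\int|\bw^{(1)}|^2+\int Q\bT\cdot\bw^{(1)}-\frac12\int\bT\cdot f''(\bU)[\bw^{(1)},\bw^{(1)}].\label{m2}
\end{align}
If $Q$ is a constant vector orthogonal to $\ker\cB$, then
\begin{equation}\label{m2c}
\fm_2[Q,Q]=\sum_{\ell\ge2,\ \Lambda_\ell\ne1}h(\Lambda_\ell)\,(\sigma Q\cdot e_\ell)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{loc}, the terms of first and second order in $\bw[s,Q]$ are $\bw^{(1)}$ and
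\[
\bw^{(2)}=R\bigl(-Q\bw^{(1)}+\tfrac12f''(\bU)[\bw^{(1)},\bw^{(1)}]\bigr).
\]
We have $\fm_1=2\int\bU\cdot\bw^{(1)}$ and $\fm_2=\int|\bw^{(1)}|^2+2\int\bU\cdot\bw^{(2)}$. So \eqref{dual} gives \eqref{m1} and \eqref{m2}.

Let $Q\perp\ker\cB$ be constant, and write $\phi=\bw^{(1)}$. Then $Q\bU$ is orthogonal to all $\Phi_j$. Hence the multipliers in \eqref{lin} vanish, and $\cL\phi=-Q\bU$. By elliptic regularity $\phi$ is smooth, with exponentially decaying derivatives. The function $\phi^t:=t\phi(t\,\cdot)$ solves
\[
-\Delta\phi^t+t^2\phi^t-f'(\bU^t)\phi^t=-t^2Q\bU^t .
\]
Differentiating at $t=1$ gives
\[
\cL\cD\phi+2\phi-f''(\bU)[\bT,\phi]=-2Q\bU-Q\bT .
\]
We test this with $\phi$. The trilinear form $f''(\bU)[\cdot,\cdot]\cdot(\cdot)$ is symmetric, and
\[
\int\cL\cD\phi\cdot\phi=-\int\cD\phi\cdot Q\bU=\int\phi\cdot Q\bT .
\]
Comparing with \eqref{m2}, we find $\fm_2[Q,Q]=-\int Q\bU\cdot\phi$. Finally,
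\[
\phi=-\sum_{\Lambda_\ell\neq1}(\sigma Q\cdot e_\ell)\,\psi_{\Lambda_\ell}e_\ell
\]
up to an element of $\ker\cL$, which is orthogonal to $Q\bU$. Since $\psi_3=-\frac12\cD U$, we have $h(3)=0$, and \eqref{m2c} follows.
\end{proof}

\begin{proposition}\label{exp}
Let the potentials be $C^2$. As $(\e,\bz)\to(0,\bz^0)$,
\begin{gather}
\partial_\e M=-4\e^3(\Theta+o(1)),\qquad\partial_{\bz}M=\cO(\e^3),\label{dM}\\
M=m\mu_0-\e^4(\Theta+o(1)).\label{M0}
\end{gather}
\end{proposition}

\begin{proof}
Formula \eqref{M0} follows from \eqref{dM} by integration in $\e$. By \eqref{M} it suffices to consider one peak. We insert $Q=\e^2\tV(\xi+\e\,\cdot)$ in \eqref{taylor}.

Integrating by parts in \eqref{m1} gives $\fm_1[Q]=-\frac12\e^3g(\e,z)$, where
\[
g(\e,z):=\int y\cdot\nabla(s\cdot\tV)(\xi+\e y)\,U^2\intd y .
\]
The function $g$ is $C^1$, with $g(0,z)=0$ and $\partial_\e g(0,z)=\frac{\tg}{2\gamma}\Delta\Gamma(z)$. Therefore
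\[
\partial_\e\bigl(\fm_1[Q]\bigr)=-4\e^3\Bigl(\frac{\tg}{4\gamma}\Delta\Gamma(z_a^0)+o(1)\Bigr),\qquad
\partial_z\bigl(\fm_1[Q]\bigr)=\cO(\e^3).
\]

Next,
\[
\partial_\e\bigl(\fm_2[Q,Q]\bigr)=4\e^3\,\fm_2\bigl[\e^{-2}Q,(2\e)^{-1}\partial_\e Q\bigr].
\]
Both arguments are uniformly bounded and converge pointwise to the constant $\bV(\xi_a^0)$. Their products with $\bU$ and with $\bT$ thus converge in $Y$. By \eqref{m2} and polarization, the last factor tends to $\fm_2[\bV(\xi_a^0),\bV(\xi_a^0)]$, computed at $s=s_a^0$. The equation $\partial_s\Gamma(z_a^0)=0$ says that $\bV(\xi_a^0)\perp\ker\cB$. So, by \eqref{m2c}, this limit is the sum over $\ell$ in \eqref{theta}.

Finally, by \eqref{Qest}, $\partial_z(\fm_2[Q,Q])=\cO(\e^4)$, and the first derivatives of $\mathfrak r[s,Q]$ with respect to $(\e,z)$ are $\cO(\e^5)$. Adding the three contributions gives \eqref{dM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $N=2$]
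Theorem \ref{red}(b) and \eqref{M0} give \eqref{law}, and hence the non-existence statement.

Let $\Theta\ne0$, and take $B$ and $\e_0$ small. By \eqref{M0}, the continuous function $(m\mu_0-M)/\Theta$ is comparable to $\e^4$ on $\mathcal C$. So it takes every small positive value, and $\e\to0$ as this value tends to $0$. This proves (2).

In the non-degenerate case, \eqref{curve} and \eqref{dM} give
\[
\frac{\mathrm d}{\mathrm d\e}M(\e,\bz(\e))=-4\e^3(\Theta+o(1))+\cO\bigl(\e^3|\bz'(\e)|\bigr)=-4\e^3(\Theta+o(1)).
\]
Thus the mass is strictly monotone along the curve, and (3) follows from Theorem \ref{red}(b).
\end{proof}

\subsection{The case \texorpdfstring{$\Theta=0$}{Theta=0}}

The curve in Theorem \ref{zero} is given by \eqref{curve} and Theorem \ref{red}. Along it $\mu(\lambda)\to m\mu_0$.

\begin{proof}[Proof of Theorem \ref{zero}(1)]
Outside the exceptional case, there are $\lambda_n\to\infty$ such that all $\mu(\lambda_n)$ lie strictly on one side of $m\mu_0$, say below. For $\mu(\lambda_1)<\mu<m\mu_0$ let $\lambda_\mu$ be the largest solution of $\mu(\lambda)=\mu$. Then $\lambda_\mu>\lambda_n$ as soon as $\mu>\mu(\lambda_n)$. So $\lambda_\mu\to\infty$ as $\mu\to m\mu_0$, which proves the first claim.

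Now fix $t_1<t_2$ and let $\Psi=(\Psi_1,\dots,\Psi_k)$. Take $r$ so small that $\Psi=0$ on the balls $B_{4r}(\xi_a^0)$. For the potentials $\bV+t\Psi$, the functions $\bW$, $\mathcal E$ and $G$ do not depend on $t$, while $\mathcal A$ changes by $\cO(\e^2)$. Hence Section \ref{sec:red} and \eqref{curve} hold with $t\in[t_1,t_2]$ as a further $C^1$ parameter. We get positive solutions $\bv_{\lambda,t}$ with masses $\mu(\lambda,t)$. Put
\[
I(\lambda,t):=\int\tfrac12|\nabla\bv|^2+\tfrac12(\lambda\one+\bV+t\Psi)\bv\cdot\bv-\tfrac14f(\bv)\cdot\bv,\qquad\bv=\bv_{\lambda,t}.
\]
Since $\bv_{\lambda,t}$ is a critical point of this functional,
\[
\partial_\lambda I=\tfrac12\mu(\lambda,t),\qquad\partial_tI=\tfrac12\int\Psi\bv\cdot\bv>0.
\]
The last integral tends to $0$ as $\lambda\to\infty$, uniformly in $t$, because $\Psi\bW=0$ and $\bu-\bW$ is negligible. So $I(\lambda,t_2)-I(\lambda,t_1)$ is positive and tends to $0$. It is therefore not constant on any half-line, and $\mu(\lambda,t_1)\neq\mu(\lambda,t_2)$ for arbitrarily large $\lambda$. Hence $t_1$ and $t_2$ are not both exceptional.
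\end{proof}

\begin{proof}[Proof of Theorem \ref{zero}(2)]
Here $d=0$. Let $\bV\in C_c^\infty(\R^2)^2$ be radial, with Taylor series $\sum_{n\ge0}A_n|x|^{2n}$ at $0$, where $A_n\in\R^2$. By the last claim of Lemma \ref{one}, $\bw[s,\e^2\bV(\e\,\cdot)]$ gives an exact solution with $\lambda=\e^{-2}$, which concentrates at $0$. Its mass is $M_{\bV}(\e):=\fm[s,\e^2\bV(\e\,\cdot)]$. If $\bV$ ranges over a bounded subset of $L^\infty$, then $M_{\bV}(\e)$ is defined on a fixed interval of $\e$ and is continuous in $\bV\in L^\infty$.

We claim that, for every $n\ge1$,
\begin{equation}\label{series}
M_{\bV}(\e)=\mu_0-\sum_{l=1}^n\theta_l\,\e^{2l+2}+\cO(\e^{2n+4}),\qquad
\theta_l=l\,(s\cdot A_l)\int|y|^{2l}U^2+\pi_l(A_0,\dots,A_{l-1}),
\end{equation}
where the $\pi_l$ are polynomials. Indeed, the $j$-linear term $\fm_j$ of the Taylor series of $\fm$ is obtained from $\bU$ by finitely many products, applications of $R$ and multiplications by the arguments, followed by an integration. Multiplication by a function of polynomial growth maps $X_\eta$ to $Y_{\eta'}$ for $\eta'<\eta$, and $R$ maps $Y_{\eta'}$ to $X_{\eta'}$. So $\fm_j$ extends to such functions, and for every $L$
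\[
|\fm_j[Q_1,\dots,Q_j]|\le C_{j,L}\prod_i\|\langle y\rangle^{-L}Q_i\|_\infty .
\]
We expand $\fm$ to order $n+1$ and insert the Taylor formula for $\bV(\e y)$. By \eqref{m1}, $\fm_1$ gives the first term of $\theta_l$ and no term of order $\e^2$. A term $\fm_j[A_{l_1}|y|^{2l_1},\dots,A_{l_j}|y|^{2l_j}]$ with $j\ge2$ contributes to $\theta_l$ only if $\sum l_i=l+1-j\le l-1$. This proves \eqref{series}. By \eqref{m2c}, $\theta_1=\Theta$.

Let $\chi\in C_c^\infty(B_1)$ be radial and equal to $1$ near $0$. By Example \ref{ex:two} and \eqref{series}, we can choose $A_0\in\R^2$ and $t\in\R$ so that
\[
\bV^{(2)}:=\chi\,\bigl(A_0+(|x|^2+t|x|^4)\one\bigr)
\]
has $\theta_1=0$ and $\theta_2=1$. All the potentials below are within distance $1$ of $\bV^{(2)}$ in $L^\infty$.

Suppose that $n\ge2$ and that $\bV^{(n)}$ has $\theta_1=\dots=\theta_{n-1}=0$ and $\theta_n=(-1)^n$. Choose $\e_n<1/n$ with
\[
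\delta_n:=(-1)^n\bigl(\mu_0-M_{\bV^{(n)}}(\e_n)\bigr)>0 .
\]
By \eqref{series} there are $t,t'$, independent of $\varrho\in(0,1)$, such that
\[
\bV^{(n+1)}:=\bV^{(n)}+\chi(x/\varrho)\,\bigl(t|x|^{2n}+t'|x|^{2n+2}\bigr)\one
\]
has $\theta_1=\dots=\theta_n=0$ and $\theta_{n+1}=(-1)^{n+1}$. The $C^{2n-1}$ norm of the added term is $\cO(\varrho)$. We take $\varrho$ so small that this norm is less than $2^{-n}$ and that
\[
|M_{\bV^{(n+1)}}(\e_l)-M_{\bV^{(n)}}(\e_l)|<2^{-n}\delta_l\qquad\text{for }2\le l\le n.
\]
The sequence $\bV^{(n)}$ converges in $C^\infty$ to a radial, compactly supported $\bV$ with the same $2$-jet at $0$ as $\bV^{(2)}$. So $0$ is a non-degenerate local minimum of $\Gamma$, and $\Theta=0$. Moreover $(-1)^n(\mu_0-M_{\bV}(\e_n))\ge\delta_n/2>0$ for all $n\ge2$.
\end{proof}

\section{Prescribing the mass of each component}\label{sec:each}

\begin{proof}[Proof of Theorem \ref{all}]
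We omit $s$, and we replace $q$ by the parameter $p:=q+\e^2\bV(\xi)$. Then \eqref{Q} becomes
\[
Q=p+Q',\qquad Q'(y):=\e^2\bigl(\tV(\xi+\e y)-\tV(\xi)\bigr).
\]
Theorem \ref{red}(c) still holds in the variables $(\e,p,\xi)$. So the zeros of $\bG$ near $(0,0,\xi_0)$ are given by a $C^1$ function $\xi=\xi(\e,p)$ with $\partial_\e\xi(0,p)=0$. The masses of the corresponding solution form the vector $\e^{N-2}\mathbf M(\e,p)$. By Proposition \ref{glue}, up to a negligible function,
\[
M_i(\e,p)=\fm^i[p+Q'],\qquad\text{where }\fm^i[Q]:=\int w_i[Q]^2 .
\]
Thus $\mathbf M$ is $C^1$ up to $\e=0$, and $\mathbf M(0,0)=\gamma s$. The map $\mathbf M(0,\cdot)$ is smooth and depends only on $\cB$. Since $R(p\bU)=\sum_\ell(\sigma p\cdot e_\ell)\psi_{\Lambda_\ell}e_\ell$, we have
\begin{equation}\label{DM}
D_p\mathbf M(0,0)=-2\sum_{\ell=1}^kh(\Lambda_\ell)\,(\sigma e_\ell)\otimes(\sigma e_\ell).
\end{equation}
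The vectors $\sigma e_1,\dots,\sigma e_k$ form a basis of $\R^k$, and $\sigma e_2,\dots,\sigma e_k$ form a basis of $\one^\perp$.

\medskip

\emph{The case $N\neq2$.} By Lemma \ref{lem:h}, $h(3)\ne0$, so \eqref{DM} is invertible. Define $\e$ by $\e^{N-2}=\mu/\mu_0$. Then \eqref{each} reads $\mathbf M(\e,p)=\mu_0\omega$. For $\e$ small and $\omega$ near $\omega_0$ this has a unique small solution $p$, which tends to $0$ as $(\e,\omega)\to(0,\omega_0)$. A concentrating sequence has total masses $\mu\sim\e_n^{N-2}\mu_0$, so this choice of $\e$ is admissible in \eqref{conc}. Theorem \ref{red}(b) then gives the converse statement.

\medskip

\emph{The case $N=2$.} Now $h(3)=0$, so \eqref{DM} is an automorphism of $\one^\perp$. We expand $\fm^i$ at the constant $p$. Let $R^p$ be defined as $R$, but with the linearization $-\Delta+\one+p-f'(\bw[p])$ in place of $\cL$. It is symmetric in $L^2$ and preserves radial functions. Since $D\bw[p]Q'=-R^p(Q'\bw[p])$, we get
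\[
D\fm^i[p]Q'=\int Q'\cdot\mathbf g_{i,p},\qquad\mathbf g_{i,p}:=-2\,\bw[p]\,R^p(w_i[p]\,\mathbf e^i),
\]
where $\mathbf e^i$ is the $i$-th coordinate vector. The function $\mathbf g_{i,p}$ is radial, and $\langle y\rangle^2\mathbf g_{i,p}\in L^1$ depends continuously on $p$. Hence $\e^{-2}D\fm^i[p]Q'$ is $C^2$ in $(\e,\xi)$. At $\e=0$ it vanishes together with its first $\e$-derivative, and its second $\e$-derivative is $2\kappa_i$, where
\[
\kappa_i(p,\xi):=\frac14\,\Delta\bV(\xi)\cdot\int|y|^2\mathbf g_{i,p}\intd y .
\]
So the linear term has $\e$-derivative $4\e^3(\kappa_i+o(1))$ and $\xi$-derivative $\cO(\e^3)$.

The $\e$-derivative of the quadratic term is $\e^3D^2\fm^i[p][\e^{-2}Q',\e^{-1}\partial_\e Q']$. Both arguments are bounded and tend to $0$ locally uniformly. As in the proof of Lemma \ref{second}, each term of $D^2\fm^i[p][Q_1,Q_2]$ contains $R^p(Q_1\bw[p])$ or $R^p(Q_2\bw[p])$, and these tend to $0$ in $X$. So this derivative is $o(\e^3)$. The $\xi$-derivative of the quadratic term is $\cO(\e^4)$, and the $(\e,\xi)$-derivatives of the remainder are $\cO(\e^5)$. Using $\partial_\e\xi(0,p)=0$, we conclude that
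\[
\partial_\e M_i(\e,p)=4\e^3\bigl(\kappa_i(p,\xi(0,p))+o(1)\bigr)\quad\text{as }\e\to0,\text{ uniformly in }p.
\]

It follows that $F(t,p):=\mathbf M(t^{1/4},p)$, defined for small $t\ge0$ and small $p\in\one^\perp$, is $C^1$ up to $t=0$. Extend it by $F(-t,p):=2F(0,p)-F(t,p)$. By \eqref{m1}, $\sum_i\mathbf g_{i,0}=\frac12\Div(yU^2)\,s$, so
\[
\one\cdot\partial_tF(0,0)=-\frac{\tg}{4\gamma}\Delta\Gamma(\xi_0)\neq0 .
\]
Hence $F$ is a diffeomorphism from a neighbourhood of $0$ in $\R\times\one^\perp$ onto a neighbourhood of $\gamma s$ in $\R^k$.

The image of $\{t=0\}$ is a smooth hypersurface with tangent space $\one^\perp$ at $\gamma s$. It can therefore be written as $\mu=\mu_*(\omega)$, with $\mu_*(\omega_0)=\mu_0$ and $D\mu_*(\omega_0)=0$. For $\mu\omega=F(t,p)$ we obtain, as $(t,p)\to0$,
\[
\mu_*(\omega)-\mu=t\Bigl(\frac{\tg}{4\gamma}\Delta\Gamma(\xi_0)+o(1)\Bigr).
\]
Thus a mass vector near $\gamma s$ is attained with $t=\e^4>0$ if and only if $(\mu_*(\omega)-\mu)/\Delta\Gamma(\xi_0)>0$. In that case it is attained by exactly one small pair $(\e,p)$ with $p\in\one^\perp$.

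For the converse statement, we must check that a concentrating sequence can be represented with $p\in\one^\perp$. This condition means that $\e=\e_n(\xi)$, where
\[
k\,\e_n(\xi)^{-2}:=\sum_i\bigl(\lambda_{i,n}+V_i(\xi)\bigr).
\]
In \eqref{Pn} replace $Z_j(y-\tau)$ by $Z_j\bigl((y-\tau)\e_n/\e_n(\xi)\bigr)$, with $\xi=\xi_{1,n}+\e_n\tau$. Since $\e_n(\xi)/\e_n\to1$ uniformly, the new maps still converge uniformly to $P$. The rest of the proof of Theorem \ref{red}(b) is unchanged.
\end{proof}

\section{The value of the constant \texorpdfstring{$\alpha_N$}{alpha}}\label{sec:alpha}

In this section $N\ge1$ is arbitrary, $p>1$, and $p<\frac{N+2}{N-2}$ if $N\ge3$. Let $U$ be the positive radial $H^1$ solution of $-\Delta U+U=U^p$, and let $S$ be the radial $H^1$ solution of
\[
-\Delta S+S-pU^{p-1}S=|x|^2U .
\]
The constant $\alpha_N:=\int US$ was conjectured to be positive for $p=1+4/N$ in \cite{PPVV}. In \cite[Section 4]{HPTW} this is supported numerically, and it is also conjectured that $\alpha_N\to0$ as $p\to\frac{N+2}{N-2}$. Both statements follow from the scaling identity used in \eqref{dual}. That identity is classical \cite{W2}; it is used for the mass expansion in dimensions one and two in \cite{GLS}.

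\begin{proposition}\label{prop:alpha}
We have
\[
\alpha_N=\Bigl(\frac{N+2}4-\frac1{p-1}\Bigr)\int|x|^2U^2\intd x .
\]
In particular $\alpha_N>0$ if and only if $p>1+\frac4{N+2}$, and $\alpha_N=\frac12\int|x|^2U^2$ for $p=1+\frac4N$. If $N\ge3$, then $\alpha_N\to0$ as $p\to\frac{N+2}{N-2}$.
\end{proposition}

\begin{proof}
The function $T=\frac2{p-1}U+x\cdot\nabla U$ solves $-\Delta T+T-pU^{p-1}T=-2U$. Hence $\alpha_N=-\frac12\int|x|^2UT$, and the formula follows from $\int|x|^2U\,x\cdot\nabla U=-\frac{N+2}2\int|x|^2U^2$.

Let $p\to\frac{N+2}{N-2}$. Since $U$ minimizes $\|u\|_{H^1}^2/\|u\|_{L^{p+1}}^2$, comparison with a fixed function shows that $\int U^{p+1}$ stays bounded. The Pohozaev identity gives
\[
\int U^2=\Bigl(1-\frac{N(p-1)}{2(p+1)}\Bigr)\int U^{p+1}\to0 .
\]
As $U$ is radially decreasing, $U(1)\to0$. So eventually $U^{p-1}\le3/4$ for $|x|\ge1$, and the maximum principle gives $U\le U(1)e^{-(|x|-1)/2}$ there. Hence $\int|x|^2U^2\to0$.
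\end{proof}

\appendix

\section{The limit system and some examples}\label{app}

We return to the notation of the Introduction. The Perron--Frobenius argument in (i) below is that of \cite[Appendix A]{HPTW}.

\begin{lemma}\label{lem:h}
\begin{itemize}
\item[(i)] If all $\beta_{ij}>0$, then $\Lambda_\ell<3$ for $\ell\ge2$. So every $s\in\mathcal S$ is non-resonant.
\item[(ii)] The function $h$ is positive on $(-\infty,1)$ and strictly increasing on $(1,\nu_3)$, and $h(3)=\frac{N-2}4\gamma$. In particular $h<0$ on $(1,3)$ if $N\le2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The matrix $\mathcal M_s$ has positive entries and the positive eigenvector $\sigma$. So $3$ is its largest eigenvalue, and it is simple.

(ii) For $\Lambda<1$ the operator $L_\Lambda:=-\Delta+1-\Lambda U^2$ is positive definite, so $h(\Lambda)=\int\psi_\Lambda L_\Lambda\psi_\Lambda>0$. For $1<\Lambda<\nu_3$ it is invertible on radial functions, and $L_\Lambda\partial_\Lambda\psi_\Lambda=U^2\psi_\Lambda$. Therefore $h'(\Lambda)=\int U^2\psi_\Lambda^2>0$. Finally $\psi_3=-\frac12(U+y\cdot\nabla U)$, which gives $h(3)$.
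\end{proof}

\begin{example}\label{ex:two}
Let $N=k=2$, $\beta_{11},\beta_{22}>0$, and let $\beta:=\beta_{12}$ satisfy $\beta>\max\{\beta_{11},\beta_{22}\}$ or $0<\beta<\min\{\beta_{11},\beta_{22}\}$. Then $\mathcal S$ consists of the non-resonant point
\[
s=\frac{(\beta_{22}-\beta,\ \beta_{11}-\beta)}{\det\cB}.
\]
We have $e_2=(\sigma_2,-\sigma_1)/|\sigma|$ and $\Lambda_2=1+2s_1s_2\det\cB$. Hence
\[
\theta(\xi)=\frac{\tg}4\bigl(s_1\Delta V_1(\xi)+s_2\Delta V_2(\xi)\bigr)-h(\Lambda_2)\frac{s_1s_2}{s_1+s_2}\bigl(V_1(\xi)-V_2(\xi)\bigr)^2 .
\]

If $\beta>\max\{\beta_{11},\beta_{22}\}$, then $\Lambda_2<1$ and $h(\Lambda_2)>0$. Take $V_1=|x|^2+c$ and $V_2=|x|^2$ near $0$. For every $c$, the origin is a non-degenerate local minimum of $V_1$, $V_2$ and $\Gamma$. Yet $\theta(0)$ vanishes for one value of $c^2$ and is negative beyond it. In the latter case the solutions concentrating at $0$ exist for masses above $\mu_0$, and only for those.

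If $0<\beta<\min\{\beta_{11},\beta_{22}\}$, then $1<\Lambda_2<3$ and $h(\Lambda_2)<0$. Take $V_1=c-|x|^2$ and $V_2=-|x|^2$ near $0$, with $|c|$ large. Now the solutions concentrate at a non-degenerate local maximum, with masses below $\mu_0$.
\end{example}

\begin{example}\label{ex:man}
Let $k=2$ and $\beta_{ij}\equiv1$. Then $\mathcal S=\{s_1+s_2=1,\ s_i>0\}$ and $\Lambda_2=1$, so every $\bU_s$ is degenerate in the sense of \cite{HPTW}. The critical points of $\Gamma$ are given by
\[
V_1(\xi)=V_2(\xi),\qquad s_1\nabla V_1(\xi)+s_2\nabla V_2(\xi)=0 .
\]
For $V_1=|x-e|^2$ and $V_2=|x+e|^2$ with $|e|=1$, we have $\Gamma=\gamma(|x|^2+1-2(s_1-s_2)\,x\cdot e)$. The point $\xi=0$, $s=(\frac12,\frac12)$ is a non-degenerate critical point, with $\theta=\tg$ if $N=2$. All parts of Theorem \ref{main} apply.
\end{example}

We end with a case in which blow-up forces the form \eqref{conc}, so that the non-existence and uniqueness statements of Theorem \ref{main} need no assumption on the profile. It covers $k=1$, and $k=2$ with $\beta_{12}>\beta_{11},\beta_{22}>0$. The proof is a standard blow-up argument.

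\begin{proposition}\label{prop:blow}
Let $N=2$, let the potentials be bounded, and let $s\in\mathcal S$ satisfy $\Lambda_\ell<1$ for $\ell\ge2$. Let $(\lambda_n,\bv_n)$ be non-negative solutions of \eqref{sys}, \eqref{total} with $\lambda_n\to+\infty$, $\mu_n\to\mu_0$ and $|\bv_n|^2\rightharpoonup\mu_0\delta_{\xi_0}$. Then $\bv_n$ concentrates at $(\xi_0,s)$.
\end{proposition}

\begin{proof}
The matrix $\cB$ is negative definite on $\one^\perp$, because this space is spanned by the $\sigma e_\ell$, $\ell\ge2$, and $\cB(\sigma e_\ell)\cdot\sigma e_j=\frac12(\Lambda_\ell-1)\delta_{\ell j}$. Since $\cB s=\one$, the point $s$ is the only maximizer of $\cB t\cdot t$ on $s+\one^\perp$. So for every vector $\bu\ge0$,
\begin{equation}\label{max}
f(\bu)\cdot\bu\le|\bu|^4/|\sigma|^2,\quad\text{with equality only if $\bu$ is a multiple of }\sigma.
\end{equation}

Let $\xi_n$ be a maximum point of $|\bv_n|$, and put $\e_n=\lambda_n^{-1/2}$ and $\bu_n=\e_n\bv_n(\xi_n+\e_n\cdot)$. Testing the equation with $\bu_n$ shows that $L_n:=|\bu_n(0)|$ is bounded away from zero. Suppose that $L_n\to\infty$ along a subsequence. Then a subsequence of $L_n^{-1}\bu_n(\cdot/L_n)$ converges locally uniformly to a non-zero solution $\bu\in L^2\cap L^\infty$ of $-\Delta\bu=f(\bu)$. Such a solution lies in $H^2$, and the Pohozaev identity gives $0=\int f(\bu)\cdot\bu=\int|\nabla\bu|^2$, a contradiction.

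So $\bu_n$ is bounded in $L^\infty$ and in $H^2$. Any weak limit $\bu$ is a non-zero, non-negative solution of $-\Delta\bu+\bu=f(\bu)$ with $\int|\bu|^2\le\mu_0$. We use the Pohozaev identity, then \eqref{max}, and then the sharp inequality $\int g^4\le\frac2\gamma\int g^2\int|\nabla g|^2$ of \cite{W1} with $g=|\bu|$:
\[
\int|\nabla\bu|^2=\frac12\int f(\bu)\cdot\bu\le\frac1{2|\sigma|^2}\int|\bu|^4\le\frac1{\mu_0}\int|\bu|^2\int|\nabla\bu|^2 .
\]
Hence $\int|\bu|^2=\mu_0$ and equality holds in \eqref{max}. Thus $\bu=\sigma g$, where $g$ is a positive solution of the scalar equation with its maximum at $0$. That is, $\bu=\bU_s$. The convergence is strong in $L^2$, hence in $H^1$. It follows that $\xi_n\to\xi_0$ and that \eqref{conc} holds.
\end{proof}

\end{document}
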